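\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Mm}{\mathscr{M}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
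\newcommand{\sats}{\vDash}
\newcommand{\sub}{\subseteq}
\newcommand{\conc}{{}^\frown}
\newcommand{\om}{\omega}

\title{Choice in the $\kappa$-mantle for weakly compact $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a cardinal $\kappa$, let $\Mm_\kappa$ be the intersection of all grounds over which $V$ is generic for a forcing of size ${<\kappa}$. Schindler proved that $\Mm_\kappa$ satisfies the Axiom of Choice when $\kappa$ is measurable, Lietz showed that it need not when $\kappa$ is Mahlo, and Schlutzenberg derived fragments of Choice in $\Mm_\kappa$ from weak compactness. We settle the weakly compact case. It is consistent, relative to a weakly compact cardinal, that $\kappa$ is weakly compact and $\Mm_\kappa$ has no wellorder of its power set of $\kappa$. Starting from a measurable, we can also arrange that $V_{\kappa+1}$ has the same theory as it has in a model in which $\kappa$ is measurable. So Schindler's hypothesis cannot be weakened to any of its second order consequences, such as being Ramsey or ineffable.
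\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kappa$ be an inaccessible cardinal. We are concerned with how large $\kappa$ must be in order that Choice hold in the intersection of the grounds of $V$ given by forcings of size ${<\kappa}$. The background theory is $\ZFC$.

\begin{dfn}
A \emph{${<\kappa}$-ground} is a transitive class $W\sats\ZFC$ such that $V=W[k]$ for some $W$-generic filter $k$ on a poset $\KK\in W$ of cardinality ${<\kappa}$. The \emph{$\kappa$-mantle} $\Mm_\kappa$ is the intersection of all ${<\kappa}$-grounds.
\end{dfn}

This localizes the mantle of Fuchs, Hamkins and Reitz \cite{geology}. Usuba \cite{ddg}, \cite{extendible} proved that the full mantle satisfies $\ZFC$, that $\Mm_\kappa\sats\ZF$ whenever $\kappa$ is a strong limit, and that $\Mm_\kappa$ is the full mantle if $\kappa$ is extendible. This raised the question of when $\Mm_\kappa\sats\AC$. Schindler \cite{schindler} showed that measurability of $\kappa$ suffices, and Lietz \cite{lietz} showed that Mahloness does not. Schlutzenberg \cite{choice} showed that for weakly compact $\kappa$, the model $\Mm_\kappa$ satisfies weak forms of $\AC$, including dependent choice of length $\kappa$. (See \cite[\S1]{local} for this history.) These results leave open whether weak compactness, or any property between it and measurability, yields full Choice. We prove:

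\begin{tm}\label{tm:main}
Assume $\ZFC+\GCH$. Let $(*)_\kappa$ be the statement
\[\begin{split}
\text{``}&\Mm_\kappa\text{ contains a }\kappa^+\text{-sequence of non-empty subsets of }\mathcal{P}(\kappa)\\
&\text{which has no choice function in }\Mm_\kappa\text{''.}
\end{split}\]
Then:
\begin{enumerate}
\item\label{item:wc} If $\kappa$ is weakly compact, there is a forcing extension $V^*$ in which $\kappa$ is weakly compact and $(*)_\kappa$ holds.
\item\label{item:meas} If $\kappa$ is measurable, there are forcing extensions $V^*$ and $V^+$ such that:
\begin{enumerate}
\item $(*)_\kappa$ holds in $V^*$,
\item $\kappa$ is measurable in $V^+$, and
\item $(V_{\kappa+1},\in)^{V^*}\equiv(V_{\kappa+1},\in)^{V^+}$.
\end{enumerate}
In particular, in $V^*$ the cardinal $\kappa$ is Ramsey, ineffable, and $\Pi^1_n$-indescribable for every $n<\om$.
\end{enumerate}
\end{tm}

By $(*)_\kappa$, there is no wellorder of $\mathcal{P}(\kappa)\cap\Mm_\kappa$ in $\Mm_\kappa$, and the length $\kappa$ in Schlutzenberg's theorem cannot be increased to $\kappa^+$. Applying the theorem in $L$ and in $L[U]$ gives:

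\begin{cor}
We have:
\begin{enumerate}
\item $\ZFC+$``there is a weakly compact $\kappa$ with $\Mm_\kappa\sats\neg\AC$'' is equiconsistent with $\ZFC+$``there is a weakly compact cardinal''.
\item Suppose that measurable cardinals are consistent, and that $\ZFC$ proves that $V_{\kappa+1}\sats\varphi$ for every measurable $\kappa$. Then it is consistent that there is an inaccessible $\kappa$ with $V_{\kappa+1}\sats\varphi$ and $\Mm_\kappa\sats\neg\AC$.
\end{enumerate}
\end{cor}

Our construction bears some resemblance to the treatment of the limit stage in Schlutzenberg's \emph{Varsovian models $\om$} \cite[\S5]{vmom}. There one has a descending sequence of grounds $\langle\mathscr{V}_n\rangle_{n<\om}$ of a mouse, and the limit model is built from data which depend only on a \emph{tail} of the sequence. Every $\mathscr{V}_n$ computes these data in the same way, so they belong to the intersection. Since each ordinal is eventually fixed by the maps between the stages, the data have canonical eventual values. The result is a model of $\ZFC$, namely the $\HOD$ of a collapse extension relative to a tail equivalence class.

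We also use tail invariance, to put objects into $\Mm_\kappa$, but we choose objects for which no eventual representative can be selected. We force with a bounded support product $\PP$ of Cohen forcings below $\kappa$. The tails of the generic $G$ give a descending $\kappa$-sequence of grounds, and after some coding, every ${<\kappa}$-ground contains a tail of $G$. Reading $G$ along a scale gives $\kappa^+$ many classes modulo bounded difference. Their sequence is tail invariant, but any choice function for it recovers too much of some coordinate of $G$. This is done in \S\ref{sec:failure}.

The main difficulty is to keep $\kappa$ large. If $j$ has critical point $\kappa$, then the part of $j(\PP)$ below $\kappa$ is the \emph{full} support product $\QQ$, so $j$ cannot be lifted in the usual way. In \S\ref{sec:transfer} we show that a single $G$ can be generic for $\PP$ over a model $V_0$ and for $\QQ$ over a Cohen extension $V_0[H]$. Moreover, the subsets of $\kappa$ in $V_0[H][G]$ are exactly those of a Cohen extension $V_0[G][C]$. The forcing $\QQ$ preserves the large cardinals in question, and the theorem follows in \S\ref{sec:main}. No fine structure is needed.

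\subsection{Sources of the methods}

The closest earlier work is \cite{lietz}. The use of a bounded support product of Cohen forcings, and of classes modulo bounded difference, to violate Choice in $\Mm_\kappa$ goes back to Lietz's example. Section \ref{sec:failure} moves that obstruction up to $\kappa^+$. Coding sets into all grounds by the continuum function is as in \cite{reitz} and \cite{geology}, and Lemma \ref{lem:tail} is a form of the approximation argument of \cite{hamkins}. Generating a generic from a pointwise image by fusion, as in Lemma \ref{lem:preserve}, is a technique of Friedman and Thompson \cite{ft}. The last step of Theorem \ref{tm:transfer} follows the usual way of assembling a Solovay model from an $\om$-chain of generic extensions. The principal new ingredients are Lemmas \ref{lem:absorb} and \ref{lem:quotient}.

\subsection{Terminology and notation}

We speak of generic filters over $V$ with the usual understanding, and follow \cite{jech} for forcing. Some further conventions:
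\begin{enumerate}[label=--]
\item For a function $p$ whose domain is a set of ordinals, $p_{<\alpha}$, $p_{\geq\alpha}$ and $p_{[\alpha,\beta)}$ are its restrictions to the indicated intervals. For a set $\SSS$ of such functions, $\SSS_{<\alpha}=\{p_{<\alpha}\mid p\in\SSS\}$, and likewise for $\SSS_{\geq\alpha}$.
\item For functions on an unbounded subset of $\kappa$, the relations $=^*$ and $<^*$ mean equality and strict inequality at all sufficiently large arguments.
\item $\CC$ is the tree ${}^{<\kappa}\kappa$ ordered by extension. $\AAA$ is $\Add(\kappa,\kappa^+)$, and for $J\sub\kappa^+$, $\AAA\rest J$ is its restriction to the coordinates in $J$.
\end{enumerate}
Recall that for inaccessible $\kappa$, an atomless separative poset of size $\kappa$, in which descending sequences of length ${<\kappa}$ have greatest lower bounds, has a dense subset isomorphic to $\CC$. This applies to $\AAA\rest J$ when $0<|J|\leq\kappa$.

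\section{Properties of $\QQ$ and $\PP_q$}\label{sec:properties}

In \S\S\ref{sec:properties}--\ref{sec:transfer}, $\kappa$ is an inaccessible limit of inaccessibles in the model over which we force.

\begin{dfn}
Let $I$ be the set of inaccessibles $\gamma<\kappa$ which are not limits of inaccessibles. Let $\Lambda$ consist of $0$ and the limit points of $I$ below $\kappa$. For $\alpha<\kappa$, let $\gamma(\alpha)=\min(I\setminus\alpha)$.

Let $\QQ=\prod_{\gamma\in I}{}^{<\gamma}2$, with full support, where $p\leq q$ iff $p(\gamma)\supseteq q(\gamma)$ for all $\gamma\in I$. For $q\in\QQ$, let
\[ \PP_q=\{p\in\QQ\mid p\leq q\text{ and }p=^*q\}.\]
Let $\PP$ be $\PP_q$ for the trivial condition $q$. This is the bounded support product.

A \emph{thread} is a sequence $G=\langle G_\gamma\rangle_{\gamma\in I}$ with $G_\gamma:\gamma\to2$. We write $p\sqsubseteq G$ if $p(\gamma)\sub G_\gamma$ for all $\gamma$ in the domain of $p$. We identify generic filters for these posets with the threads they determine. So for a model $U$ and $q\in\QQ^U$, we call $G$ \emph{$(U,q)$-generic} if $\{p\in\PP_q^U\mid p\sqsubseteq G\}$ is a $U$-generic filter on $\PP_q^U$.
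\end{dfn}

Models with the same $V_\kappa$ agree on $I,\Lambda,\CC,\PP$, and on $\PP_q$ for any $q$ which they both contain. They need not agree on $\QQ$.

\begin{rem}\label{rem:easton}
Let $\SSS$ be $\QQ$ or some $\PP_q$, and let $\alpha<\kappa$. Then $\SSS\cong\SSS_{<\alpha}\times\SSS_{\geq\alpha}$. The first factor has size ${<\gamma(\alpha)}$, because $\sup(I\cap\alpha)<\gamma(\alpha)$. The second factor is ${<\gamma(\alpha)}$-closed. Let $G$ be generic for $\SSS$. By Easton's lemma, $V[G_{<\alpha}]$ is closed under sequences of length ${<\gamma(\alpha)}$ in $V[G]$. So these two models have the same $V_{\gamma(\alpha)}$, and $\kappa$ is inaccessible in $V[G]$.
\end{rem}

\begin{lem}[Fusion]\label{lem:fusion}
Let $\lambda\leq\kappa$ be a limit ordinal and $\langle\beta_\nu\rangle_{\nu<\lambda}$ be a strictly increasing sequence from $\Lambda$. Let $\langle p_\nu\rangle_{\nu<\lambda}$ be a descending sequence in $\QQ$, formed by taking coordinatewise unions at limits, such that $p_{\nu+1}$ agrees with $p_\nu$ below $\beta_\nu$. Then its coordinatewise union is in $\QQ$. If $\lambda<\kappa$ and every $p_\nu$ is in $\PP_q$, then the union is in $\PP_q$.
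\end{lem}
\begin{proof}
Coordinate $\gamma$ is changed only at those steps $\nu$ with $\beta_\nu\leq\gamma$. There are fewer than $\gamma$ such steps, as $\Lambda\cap(\gamma+1)$ is bounded in $\gamma$. Since $\gamma$ is regular, the union at $\gamma$ has length ${<\gamma}$. The last clause holds because $\kappa$ is regular.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\SSS$ be $\QQ$ or some $\PP_q$. Let $\alpha<\kappa$ and $p\in\SSS$, and let $D\sub\SSS$ be open dense. Then there is $p'\leq p$ in $\SSS$ with $p'_{<\alpha}=p_{<\alpha}$ such that
\[ \{u\in\SSS_{<\alpha}\mid u\cup p'_{\geq\alpha}\in D\}\text{ is dense in }\SSS_{<\alpha}.\]
\end{lem}
\begin{proof}
Run through the elements $v$ of $\SSS_{<\alpha}$, building a descending sequence in $\SSS_{\geq\alpha}$ below $p_{\geq\alpha}$. At the step for $v$, pass to an extension $t$ such that $u\cup t\in D$ for some $u\leq v$. There are fewer than $\gamma(\alpha)$ steps, so lower bounds exist at limits and at the end.
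\end{proof}

\begin{lem}\label{lem:reading}
For $\alpha\in\Lambda$, let $\dot{x}_\alpha$ be a $\QQ$-name for a set of rank ${<\gamma(\alpha)}$. Then there are densely many $p\in\QQ$ for which there is a sequence $\langle\tau_\alpha\rangle_{\alpha\in\Lambda}$ such that each $\tau_\alpha\in V_\kappa$ is a $\QQ_{<\alpha}$-name and $p\forces\dot{x}_\alpha=\tau_\alpha$.
\end{lem}
\begin{proof}
Fix $\alpha\in\Lambda$. By Remark \ref{rem:easton}, the conditions which force $\dot{x}_\alpha$ to equal some particular $\QQ_{<\alpha}$-name in $V_\kappa$ form an open dense set. Apply Lemma \ref{lem:reduce} to this set, and mix the resulting names along a maximal antichain of $\QQ_{<\alpha}$. This shows that any condition can be extended, without changing it below $\alpha$, to force $\dot{x}_\alpha=\tau_\alpha$ for some $\tau_\alpha$ as required. Now treat the $\alpha\in\Lambda$ in increasing order, using Lemma \ref{lem:fusion}.
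\end{proof}

\section{The grounds $W_\alpha$ and the failure of Choice}\label{sec:failure}

\begin{dfn}
A \emph{scale} is a sequence $\vec{g}=\langle g_\xi\rangle_{\xi<\kappa^+}$ which is $<^*$-increasing and $<^*$-cofinal in $\prod_{\gamma\in I}\gamma$.

For $\eta<\kappa^+$, let $\lambda_\eta=\kappa^{+(\om\cdot\eta+5)}$. The \emph{coded set} of a model is the set $\{\eta<\kappa^+\mid 2^{\lambda_\eta}=\lambda_\eta^+\}$ as computed there.
\end{dfn}

For this section, fix a model $V_1\sats\ZFC$ with a scale $\vec{g}$, such that
\begin{equation}\label{eqn:coded}
V_\kappa^{V_1},\ \vec{g}\ \in L[X],\text{ where }X\text{ is the coded set of }V_1.
\end{equation}
Let $G$ be $V_1$-generic for $\PP$. We work in $V=V_1[G]$; all the posets remain those of $V_1$. Since $|\PP|=\kappa$, the cardinal $\kappa^+$ is preserved. For $\alpha<\kappa$ let
\[ W_\alpha=V_1[G_{\geq\alpha}].\]
Then $V=W_\alpha[G_{<\alpha}]$, so $W_\alpha$ is a ${<\kappa}$-ground.

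\begin{lem}\label{lem:tail}
Let $W$ be any ${<\kappa}$-ground of $V$. Then $V_\kappa^{V_1}$ and $\vec{g}$ are in $W$, and $G_{\geq\alpha}\in W$ for some $\alpha<\kappa$.
\end{lem}
\begin{proof}
The models $W,V,V_1$ agree on the cardinals above $\kappa$ and on the continuum function at those cardinals. So $X\in W$, and the first assertion follows from (\ref{eqn:coded}).

Write $V=W[k]$, where $k\sub\KK\in W$ is generic and $|\KK|<\kappa$. Fix $\alpha\in\Lambda$ above $|\KK|$. Note that $\PP_{\geq\alpha}\in W$. Let
\[ F=\{p\in\PP_{\geq\alpha}\mid p\sqsubseteq G\}.\]
We claim that every $Y\sub F$ in $V$ with $|Y|\leq|\KK|$ has a lower bound in $F$. By Remark \ref{rem:easton}, $Y\in V_1[G_{<\alpha}]$. So there is $Y'\in V_1$ of size ${<\gamma(\alpha)}$ with $Y\sub Y'\sub\PP_{\geq\alpha}$. By closure, densely many $p\in\PP_{\geq\alpha}$ have the property that for each $y\in Y'$, either $p\leq y$ or $p$ is incompatible with $y$. Some such $p$ is in $F$, and it is a lower bound for $Y$.

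Let $\dot{F}\in W$ be a $\KK$-name for $F$, and for $s\in\KK$ let
\[ F_s=\{p\in\PP_{\geq\alpha}\mid s\forces p\in\dot{F}\}\in W.\]
So $F=\bigcup_{s\in k}F_s$. Suppose that for every $s\in k$ there is $p_s\in F$ which has no extension in $F_s$. Let $p\in F$ be below all the $p_s$. Then $p\in F_s$ for some $s\in k$, a contradiction. So for some $s\in k$, every element of $F$ has an extension in $F_s$. The coordinatewise union of this $F_s$ is $G_{\geq\alpha}$.
\end{proof}

\begin{dfn}
For $\xi<\kappa^+$, define $c_\xi:I\to2$ by $c_\xi(\gamma)=G_\gamma(g_\xi(\gamma))$. Let
\[ E_\xi=\{c\in{}^I2\mid c=^*c_\xi\text{ and }c_{<\beta}\in V_1\text{ for all }\beta<\kappa\},\]
and let $\vec{E}=\langle E_\xi\rangle_{\xi<\kappa^+}$.
\end{dfn}

\begin{lem}\label{lem:E_in}
Each $E_\xi$ is non-empty, and $\vec{E}\in\Mm_\kappa$.
\end{lem}
\begin{proof}
Given $\beta<\kappa$, densely many $p\in\PP$ satisfy $\lh(p(\gamma))>g_\xi(\gamma)$ for all $\gamma\in I\cap\beta$. So $(c_\xi)_{<\beta}\in V_1$, and $c_\xi\in E_\xi$.

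It follows that for any $\alpha<\kappa$,
\[ E_\xi=\{d\cup(c_\xi)_{\geq\beta}\mid\alpha\leq\beta<\kappa\text{ and }d\in V_1\cap{}^{I\cap\beta}2\}.\]
This computes $\vec{E}$ from $V_\kappa^{V_1}$, $\vec{g}$ and $G_{\geq\alpha}$, with a result independent of $\alpha$. By Lemma \ref{lem:tail}, $\vec{E}$ belongs to every ${<\kappa}$-ground.
\end{proof}

\begin{lem}\label{lem:no_choice}
No choice function for $\vec{E}$ belongs to $\bigcap_{\alpha<\kappa}W_\alpha$.
\end{lem}
\begin{proof}
Suppose $e$ is such a function, and let $\dot{e}\in V_1$ be a $\PP$-name for it. For $p\in\PP$ and $\alpha<\kappa$, let
\[ S_{p\alpha}=\{\xi<\kappa^+\mid p\forces\dot{e}(\xi)_{\geq\alpha}=(\dot{c}_\xi)_{\geq\alpha}\}\in V_1.\]
The sets $S_{p\alpha}$ with $p\sqsubseteq G$ cover $\kappa^+$, and there are only $\kappa$ of them. So we can fix $p\sqsubseteq G$ and $\alpha$ such that $S=S_{p\alpha}$ is unbounded in $\kappa^+$.

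For $\gamma\in I$, let $Z_\gamma=\{g_\xi(\gamma)\mid\xi\in S\}$. Suppose $Z_\gamma$ were bounded in $\gamma$ for every $\gamma\in I\setminus\alpha$. The function $\gamma\mapsto\sup Z_\gamma$ is in $V_1$, so it would be $<^*g_\xi$ for all large $\xi<\kappa^+$, and hence for some $\xi\in S$. This is absurd. So fix $\gamma\in I\setminus\alpha$ with $Z_\gamma$ unbounded in $\gamma$.

For $\xi\in S$ we have $G_\gamma(g_\xi(\gamma))=e(\xi)(\gamma)$. Since $e,S,\vec{g}\in W_{\gamma+1}$, the function $t=G_\gamma\rest Z_\gamma$ is in $W_{\gamma+1}$. But $G_\gamma$ is generic over $W_{\gamma+1}$ for $({}^{<\gamma}2)^{V_1}$, and the conditions which disagree with $t$ somewhere are dense, because $Z_\gamma$ is unbounded. This is a contradiction.
\end{proof}

Identifying $c\in{}^I2$ with $c^{-1}\{1\}\sub\kappa$, Lemmas \ref{lem:E_in} and \ref{lem:no_choice} give:

\begin{tm}\label{tm:failure}
If $V_1$ has a scale satisfying \textup{(\ref{eqn:coded})} and $G$ is $V_1$-generic for $\PP$, then $V_1[G]\sats(*)_\kappa$.
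\end{tm}

\section{From full support to bounded support}\label{sec:transfer}

\subsection{Generic conditions}

A thread which is generic for $\QQ$ over a model is not generic for $\PP$ over that model. It can, however, be generic for $\PP$ over a smaller model. For this it suffices that it extend a condition which is itself generic over the smaller model.

\begin{dfn}
Let $\RR=\bigcup_{\alpha\in\Lambda}\QQ_{<\alpha}$, ordered by inclusion of functions. So an extension adds new coordinates and leaves the old ones unchanged. An element of $\QQ_{<\alpha}$, where $\alpha\in\Lambda$, has \emph{length} $\alpha$.

For $q\in\QQ$ and $r$ in $\RR$ or $\QQ$, let $q*r$ be the function with the same domain as $r$ given by $(q*r)(\gamma)=q(\gamma)\conc r(\gamma)$.
\end{dfn}

The poset $\RR$ is forcing equivalent to $\CC$, hence to $\Add(\kappa,1)$. We identify an $\RR$-generic filter with its union $r$, which is a condition in the $\QQ$ of the extension.

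\begin{lem}\label{lem:absorb}
Let $U\sats\ZFC$ and $q\in\QQ^U$, and let $r$ be $U$-generic for $\RR$. Let $G$ be a thread such that $q*r\sqsubseteq G$ and $G_{<\alpha}$ is $U$-generic for $\QQ_{<\alpha}$ for every $\alpha<\kappa$. Then $G$ is $(U,q)$-generic.
\end{lem}
\begin{proof}
The set $\{p\in\PP_q\mid p\sqsubseteq G\}$ is clearly a filter. Let $D\in U$ be open dense in $\PP_q$.

Work in $U$, and let $a\in\RR$ have length $\alpha$. By Lemma \ref{lem:reduce}, there is $t\in\PP_q$ such that
\[ D'=\{u\in(\PP_q)_{<\alpha}\mid u\cup t_{\geq\alpha}\in D\}\]
is dense below $q_{<\alpha}$ in $\QQ_{<\alpha}$. Choose $\beta\in\Lambda$ above $\alpha$ with $t_{\geq\beta}=q_{\geq\beta}$. Extend $a$ to $a'\in\RR$ of length $\beta$ such that $q*a'$ agrees with $t$ on $[\alpha,\beta)$.

Since $a$ was arbitrary, some $a'$ obtained in this way is an initial segment of $r$. For the corresponding $\alpha$ and $t$, we have $t_{\geq\alpha}\sqsubseteq G$. As $G_{<\alpha}$ is $U$-generic and $q_{<\alpha}\sqsubseteq G$, there is $u\in D'$ with $u\sqsubseteq G$. Then $u\cup t_{\geq\alpha}\in D$ and $u\cup t_{\geq\alpha}\sqsubseteq G$.
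\end{proof}

\subsection{The quotient forcing}

We next reverse the order in which the generic condition and the thread are added.

\begin{lem}\label{lem:quotient}
Let $U\sats\ZFC$ and $q\in\QQ^U$. Let $(r,h)$ be $U$-generic for $\RR\times\CC$ and let $U'=U[r,h]$. Let $q'\in\QQ^{U'}$ with $q'\leq q*r$, and let $G$ be $(U',q')$-generic. Then $G$ is $(U,q)$-generic, and there is $c$ which is $U[G]$-generic for $\CC^U$ such that
\[ U'[G]=U[G][c].\]
\end{lem}
\begin{proof}
Throughout, $\CC$ denotes $\CC^U$. We begin in $U$, by replacing $\RR\times\CC$ with a tree on which $q'$ is read continuously.

Fix a name $\dot{q}'$ for $q'$ such that the trivial condition forces $\dot{q}'\in\dot{\QQ}$ and $\dot{q}'\leq q*\dot{r}$. Call $(a,b)\in\RR\times\CC$ \emph{exact} if it decides $\dot{q}'_{<\alpha}$, where $\alpha$ is the length of $a$. The trivial condition is exact. Exactness is preserved by extending $b$, and by unions of descending sequences of length ${<\kappa}$. The exact conditions are dense: build a descending $\om$-sequence in which each condition decides $\dot{q}'$ up to the length of its predecessor, and take the union.

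Enumerate $\RR\times\CC$ as $\langle d_\nu\rangle_{\nu<\kappa}$. We define exact conditions $\varphi(s)$ by recursion on $s\in\CC$. We write $\beta_s$ for the length of the first coordinate of $\varphi(s)$, and $q_s$ for the value which $\varphi(s)$ gives to $\dot{q}'_{<\beta_s}$. Let $\varphi(\emptyset)$ be trivial, and take unions at limits. Given $\varphi(s)$, choose a maximal antichain below it consisting of exact conditions $(a,b)$ such that $a$ has length ${>\beta_s}$, and $(a,b)$ either extends $d_{\lh(s)}$ or is incompatible with it. Replace each such $(a,b)$ by the conditions $(a,b\conc\langle\zeta\rangle)$ for $\zeta<\kappa$. Enumerate the result, without repetitions, as $\langle\varphi(s\conc\langle i\rangle)\rangle_{i<\kappa}$.

By ${<\kappa}$-closure, the image of each level of $\CC$ is a maximal antichain. So $d_\nu$ is compatible with, and hence extended by, some $\varphi(s)$ with $\lh(s)=\nu+1$. Thus $\varphi$ is a dense embedding. Therefore there is $z\in{}^\kappa\kappa$ which is $U$-generic for $\CC$, with
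\[ U'=U[z]\quad\text{and}\quad q'=\bigcup_{\nu<\kappa}q_{z\rest\nu}.\]
The system $\langle\beta_s,q_s\rangle_{s\in\CC}\in U$ has the following properties:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\beta_s\in\Lambda$ and $q_s\leq q_{<\beta_s}$. If $s\subsetneq t$ then $\beta_s<\beta_t$ and $q_s=(q_t)_{<\beta_s}$. Both $\beta_s$ and $q_s$ are continuous at limits, and $\beta_\emptyset=0$.
\item\label{S2} For all $s$ and $i$ there are $\kappa$ many $i'$ with $q_{s\conc\langle i'\rangle}=q_{s\conc\langle i\rangle}$.
\item\label{S3} For all $s\in\CC$ and $p\in\PP_q$, there is $t\supsetneq s$ such that $p_{\geq\beta_t}=q_{\geq\beta_t}$ and $q_t$ extends $p$ on $[\beta_s,\beta_t)$.
\end{enumerate}
Only \ref{S3} needs an argument. Let $\varphi(s)=(a,b)$, and choose $\beta\in\Lambda$ above $\beta_s$ with $p_{\geq\beta}=q_{\geq\beta}$. Since $a$ has length exactly $\beta_s$, it has an extension $a'$ of length $\beta$ such that $q*a'$ agrees with $p$ on $[\beta_s,\beta)$. Choose $t$ with $\varphi(t)\leq(a',b)$. Then $t\supsetneq s$ and $\beta_t\geq\beta$. On $[\beta_s,\beta)$, $q_t$ extends $q*a'$, which is $p$ there. On $[\beta,\beta_t)$ it extends $q$, which is $p$ there.

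Now let
\[ T=\{s\in\CC\mid q_s\sqsubseteq G\}.\]

\begin{clm}\label{clm:generic}
$G$ is $(U,q)$-generic, and $z$ is $U[G]$-generic for $T$.
\end{clm}
\begin{proof}
The pair $(z,G)$ is $U$-generic for $\CC*\PP_{\dot{q}'}$. This iteration has a dense subset consisting of the conditions $(s,u\cup\dot{q}'_{\geq\beta_s})$, where $u\in\QQ_{<\beta_s}$ and $u\leq q_s$. We write such a condition as $(s,u)$. Then $(t,v)\leq(s,u)$ iff $t\supseteq s$ and $v_{<\beta_s}\leq u$. Define
\[ \pi(s,u)=u\cup q_{\geq\beta_s}\in\PP_q.\]
Note that $(s,u)$ forces $\pi(s,u)\sqsubseteq\dot{G}$. We have:
\begin{equation}\label{eqn:projection}
\text{if }p\in\PP_q\text{ and }p\leq\pi(s,u),\text{ then there is }(t,v)\leq(s,u)\text{ with }\pi(t,v)\leq p.
\end{equation}
Indeed, take $t$ as in \ref{S3}, and let $v=p_{<\beta_s}\cup(q_t)_{[\beta_s,\beta_t)}$. It follows at once from (\ref{eqn:projection}) that $G$ meets every open dense subset of $\PP_q$ in $U$.

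The initial segments of $z$ are in $T$, since $q'\sqsubseteq G$. Let $\dot{D}$ be a $\PP_q$-name which is forced to be a dense subset of $\dot{T}$, and let $(s,u)$ be given. As $\pi(s,u)$ forces $s\in\dot{T}$, there are $p\leq\pi(s,u)$ and $s'\supseteq s$ with $p\forces s'\in\dot{D}$. In particular $p\forces q_{s'}\sqsubseteq\dot{G}$, which implies that $u'=p_{<\beta_{s'}}$ extends $q_{s'}$. So $(s',u')$ is a condition below $(s,u)$, and $p\leq\pi(s',u')$. By (\ref{eqn:projection}) there is $(t,v)\leq(s',u')$ with $\pi(t,v)\leq p$. This condition forces that $s'\sub\dot{z}$ and $s'\in\dot{D}$. By density, $z$ meets $\dot{D}^G$.
\end{proof}

\begin{clm}\label{clm:iso}
In $U[G]$, the trees $T$ and $\CC$ are isomorphic.
\end{clm}
\begin{proof}
For each $s\in\CC$, whether or not $s\in T$, let
\[ J_s=\{i<\kappa\mid (q_{s\conc\langle i\rangle})_{\geq\beta_s}\sqsubseteq G\}.\]
The set $J_s$ depends only on $G_{\geq\beta_s}$, so it has a canonical $(\PP_q)_{\geq\beta_s}$-name. By \ref{S3} it is forced to be non-empty, and then by \ref{S2} it is forced to have order type $\kappa$. By \ref{S1}, for $s\in\CC$ we have
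\[ s\in T\iff s(\nu)\in J_{s\rest\nu}\text{ for all }\nu<\lh(s).\]
For $s\in T$, define
\[ \Phi(s)=\big\langle\mathrm{otp}(J_{s\rest\nu}\cap s(\nu))\big\rangle_{\nu<\lh(s)}.\]
Then $\Phi$ is injective and commutes with restriction, so it is an isomorphism onto its range. We must show that its range is exactly $\CC$. This is not automatic, since $U[G]$ contains new sequences of length ${<\kappa}$.

First, $\Phi(s)\in U$. Work in $U$, and let $s\in\CC$ and $p\in\PP_q$. Build a descending sequence below $p$, at step $\nu<\lh(s)$ deciding the ordinal $\mathrm{otp}(\dot{J}_{s\rest\nu}\cap s(\nu))$. This step can be carried out without changing any coordinate below $\beta_{s\rest\nu}$. So by Lemma \ref{lem:fusion} the construction continues through limits, and it produces a condition in $\PP_q$ which decides the whole sequence of these ordinals.

Second, every $w\in\CC$ is in the range. Work in $U$ again, and let $p\in\PP_q$. Build $s\in\CC$ of length $\lh(w)$ together with a descending sequence below $p$. At step $\nu$, having defined $s\rest\nu$, extend the current condition without changing it below $\beta_{s\rest\nu}$, so as to decide the $w(\nu)$th element of $\dot{J}_{s\rest\nu}$. Let $s(\nu)$ be that element. The ordinals $\beta_{s\rest\nu}$ are strictly increasing, so Lemma \ref{lem:fusion} again applies at limits. The final condition forces that $s\in\dot{T}$ and $\dot{\Phi}(s)=w$.
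\end{proof}

Let $c=\bigcup_{\nu<\kappa}\Phi(z\rest\nu)$. By the two claims, $c$ is $U[G]$-generic for $\CC$, and $U[G][c]=U[G][z]=U'[G]$.
\end{proof}

\subsection{Equivalence of the two extensions}

Let $V_0\sats\ZFC$, and let $H$ be $V_0$-generic for $\AAA$. For the rest of this section, $\kappa^+$, $\AAA$ and $\CC$ are those of $V_0$. Fix in $V_0$ a forcing equivalence between $\Add(\kappa,1)$ and $\RR$. For $\xi<\kappa^+$, let $r_\xi$ be the $\RR$-generic which corresponds to coordinate $\xi$ of $H$.

\begin{tm}\label{tm:transfer}
Let $G$ be $V_0[H]$-generic for $\QQ^{V_0[H]}$, with $r_0\sqsubseteq G$. Let $V^+=V_0[H][G]$. Then:
\begin{enumerate}
\item\label{item:same} In a generic extension of $V^+$ there is $C$ such that $(G,C)$ is $V_0$-generic for $\PP\times\AAA$, and $V_0[G,C]$ and $V^+$ have the same $V_{\kappa+1}$.
\item\label{item:equiv} For every $(G',C')$ which is $V_0$-generic for $\PP\times\AAA$,
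\[ (V_{\kappa+1},\in)^{V_0[G',C']}\equiv(V_{\kappa+1},\in)^{V^+}.\]
\end{enumerate}
\end{tm}
\begin{proof}
Part \ref{item:equiv} follows from part \ref{item:same}, since $\PP\times\AAA$ is weakly homogeneous, via automorphisms which flip bits.

Part \ref{item:same}: By the $\kappa^+$-cc, every subset of $V_\kappa$ in $V_0[H]$ lies in $V_0[H\rest\xi]$ for all large $\xi<\kappa^+$. This applies to the conditions in $\QQ^{V_0[H]}$. So for any such condition $p$ and any $\zeta<\kappa^+$, the set
\[ \{q*r_\xi\mid\zeta<\xi<\kappa^+,\ q\in\QQ^{V_0[H\rest\xi]},\ q\leq p\}\in V_0[H]\]
is dense below $p$. Pass to a $\Coll(\om,\kappa^+)$-generic extension of $V^+$. There we can choose $\langle\xi_n,q_n\rangle_{n<\om}$ such that, writing $U_n=V_0[H\rest\xi_n]$:
\begin{enumerate}[label=--]
\item $\xi_0=0$ and $q_0$ is trivial,
\item $\xi_{n+1}\geq\xi_n+2$ and $\sup_{n<\om}\xi_n=\kappa^+$,
\item $q_n\in\QQ^{U_n}$ and $q_n*r_{\xi_n}\sqsubseteq G$, and
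\item $q_{n+1}\leq q_n*r_{\xi_n}$.
\end{enumerate}
By Lemma \ref{lem:absorb}, $G$ is $(U_n,q_n)$-generic for every $n$. In particular, $G$ is $V_0$-generic for $\PP$.

We claim that
\begin{equation}\label{eqn:union}
\mathcal{P}(\kappa)\cap V^+=\bigcup_{n<\om}\mathcal{P}(\kappa)\cap U_n[G].
\end{equation}
Clearly $U_n[G]\sub V^+$. Conversely, let $x\sub\kappa$ be in $V^+$. By Lemma \ref{lem:reading}, there is a sequence $\langle\tau_\alpha\rangle_{\alpha\in\Lambda}\in V_0[H]$ of names in $V_\kappa$ such that $x\cap\alpha=\tau_\alpha^{G_{<\alpha}}$ for all $\alpha\in\Lambda$. This sequence lies in some $U_n$, and then $x\in U_n[G]$.

The interval $(\xi_n,\xi_{n+1})$ is non-empty, so $U_{n+1}$ is an extension of $U_n$ by a generic for $\RR\times\CC$ whose first coordinate is $r_{\xi_n}$. By Lemma \ref{lem:quotient}, $U_{n+1}[G]$ is a $\CC$-generic extension of $U_n[G]$. In $V_0$, the tree $\CC$ embeds densely in $\AAA\rest[\xi_n,\xi_{n+1})$. So we can choose a filter $C_n$ on $\AAA\rest[\xi_n,\xi_{n+1})$ which is $U_n[G]$-generic, with
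\[ U_{n+1}[G]=U_n[G][C_n].\]
Let $C$ be the set of all $a\in\AAA$ such that $a\rest[\xi_n,\xi_{n+1})\in C_n$ for every $n$. This is a filter. By induction and the product lemma, $C\rest\xi_n$ is $V_0[G]$-generic for $\AAA\rest\xi_n$, and
\begin{equation}\label{eqn:stages}
V_0[G][C\rest\xi_n]=U_n[G].
\end{equation}

Since $|\PP|=\kappa$, the cardinal $\kappa^+$ is regular in $V_0[G]$, and every subset of $\AAA$ of size $\kappa^+$ in $V_0[G]$ has a subset of size $\kappa^+$ in $V_0$. So $\AAA$ is $\kappa^+$-cc in $V_0[G]$. Hence each maximal antichain of $\AAA$ in $V_0[G]$ is a maximal antichain of some $\AAA\rest\xi_n$, and is met by $C$. Thus $(G,C)$ is $V_0$-generic for $\PP\times\AAA$.

By the chain condition again, every subset of $\kappa$ in $V_0[G,C]$ lies in some $V_0[G][C\rest\xi_n]$. By (\ref{eqn:union}) and (\ref{eqn:stages}), $V_0[G,C]$ and $V^+$ have the same subsets of $\kappa$. As $\kappa$ is inaccessible in both models, they have the same $V_{\kappa+1}$.
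\end{proof}

\section{Large cardinals and proof of main theorem}\label{sec:main}

It remains to arrange that $\kappa$ is large in the model $V^+$ of Theorem \ref{tm:transfer}.

\begin{lem}\label{lem:preserve}
If $\kappa$ is weakly compact, or measurable, then it remains so after forcing with $\QQ$.
\end{lem}
\begin{proof}
Suppose first that $\kappa$ is weakly compact. It remains inaccessible by Remark \ref{rem:easton}. Let $\dot{T}$ be a name for a subtree of ${}^{<\kappa}2$ of height $\kappa$, and let $p_0\in\QQ$. It suffices to find an extension of $p_0$ forcing that $\dot{T}$ has a cofinal branch.

By Lemma \ref{lem:reading}, there are $p\leq p_0$ and $\QQ_{<\alpha}$-names $\tau_\alpha\in V_\kappa$, for $\alpha\in\Lambda$, such that $p$ forces that $\tau_\alpha$ is level $\alpha$ of $\dot{T}$. Choose $\QQ_{<\alpha}$-names $\sigma_\alpha\in V_\kappa$ for elements of ${}^\alpha2$ with $p_{<\alpha}\forces\sigma_\alpha\in\tau_\alpha$. Then for $\alpha<\beta$ in $\Lambda$,
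\[ p_{<\beta}\forces_{\QQ_{<\beta}}\sigma_\beta\rest\alpha\in\tau_\alpha.\]
By the extension property of weakly compact cardinals, $(V_\kappa,\in,p,\vec{\sigma},\vec{\tau})$ has an elementary extension with transitive universe $N$ such that $\kappa\in N$. Then $N\sats\ZFC$ and $V_\kappa^N=V_\kappa$, and $\kappa$ is an inaccessible limit of inaccessibles in $N$. By elementarity, $p\in N$, and there is a $\QQ^N$-name $\sigma\in N$ for an element of ${}^\kappa2$ such that in $N$, $p$ forces $\sigma\rest\alpha\in\tau_\alpha$ for all $\alpha\in\Lambda$.

Apply Lemma \ref{lem:reading} in $N$. This gives $p'\leq p$ and $\QQ_{<\alpha}$-names $\rho_\alpha\in V_\kappa$ such that in $N$, $p'\forces\sigma\rest\alpha=\rho_\alpha$ for all $\alpha\in\Lambda$. So for $\alpha<\beta$ in $\Lambda$,
\[ p'_{<\beta}\forces_{\QQ_{<\beta}}\rho_\beta\rest\alpha=\rho_\alpha\in\tau_\alpha.\]
These statements concern only objects in $V_\kappa$, so they hold in $V$. Therefore $p'$ forces over $V$ that $\bigcup_{\alpha\in\Lambda}\rho_\alpha$ is a cofinal branch through $\dot{T}$.

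Now suppose that $\kappa$ is measurable, and let $j:V\to N$ be the ultrapower by a normal measure on $\kappa$. Let $G$ be $V$-generic for $\QQ$. We have $\kappa\in j(\Lambda)$ and $j(\QQ)\cong\QQ\times\QQ^*$, where $\QQ^*=j(\QQ)_{\geq\kappa}$. Let $G^*$ be the filter on $\QQ^*$ generated by the conditions $j(p)_{\geq\kappa}$ for $p\sqsubseteq G$.

Let $D=j(f)(\kappa)$ be open dense in $\QQ^*$. We may assume that $f(\alpha)$ is open dense in $\QQ_{\geq\alpha}$ for every $\alpha\in\Lambda$. By Lemma \ref{lem:fusion}, densely many $p$ satisfy $p_{\geq\alpha}\in f(\alpha)$ for all $\alpha\in\Lambda$. For such $p$ we have $j(p)_{\geq\kappa}\in D$. So $G^*$ is $N$-generic.

By closure, forcing with $\QQ^*$ over $N$ adds no subsets of $\QQ$. So $G$ is $N[G^*]$-generic, and $G\times G^*$ is $N$-generic for $j(\QQ)$. It contains $j(p)$ for every $p\sqsubseteq G$, since $j(p)_{<\kappa}=p$. Thus $j$ lifts in $V[G]$ to an elementary embedding $V[G]\to N[G\times G^*]$.
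\end{proof}

The following preparation is standard.

\begin{lem}\label{lem:prepare}
Assume $\GCH$, and let $\kappa$ be weakly compact, or measurable. Then there is a forcing extension $V_0\sats\GCH$ such that $\kappa$ is weakly compact, respectively measurable, in every $\AAA^{V_0}$-generic extension of $V_0$.
\end{lem}
\begin{proof}
For weak compactness, let $V_0$ be the extension by the Easton support iteration adding a Cohen subset to each inaccessible $\alpha<\kappa$. By a theorem of Silver (see \cite{kunen}, \cite{cummings}), $\kappa$ is weakly compact in every $\Add(\kappa,1)$-generic extension of $V_0$. Every $\kappa$-tree in an $\AAA$-generic extension has a copy in such a subextension, and so has a cofinal branch.

For measurability, let $V_0=V[g]$, where $g$ is generic for the Easton support iteration which uses $\Add(\alpha,\alpha^+)$ at each inaccessible $\alpha<\kappa$. We recall the lifting argument, whose last step is due to Magidor; see \cite{cummings}. Let $H$ be $V_0$-generic for $\AAA$, and let $j:V\to N$ be the ultrapower by a normal measure. Work in $V_0[H]$. The model $N[g*H]$ is closed under $\kappa$-sequences. The remainder of the image iteration is ${\leq\kappa}$-closed, and only $\kappa^+$ of its maximal antichains lie in $N[g*H]$. So we can build a generic for it and lift $j$ to $j:V_0\to N'$, where $N'$ is closed under $\kappa$-sequences.

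For $\xi<\kappa^+$, let $m_\xi=\bigcup j``(H\rest\xi)$. This is a condition in $j(\AAA\rest\xi)$, and $m_\zeta\rest j(\xi)=m_\xi$ for $\zeta>\xi$. There are only $\kappa^+$ maximal antichains of $j(\AAA)$ in $N'$. Each lies in some $j(\AAA\rest\xi)$, because $j(\kappa^+)=\sup j``\kappa^+$. We meet them one by one along a descending $\kappa^+$-sequence of conditions, each compatible with every $m_\xi$. At limits we take unions. Given the current condition $a$ and the next antichain, choose $\xi$ such that both lie in $j(\AAA\rest\xi)$, and extend $a\cup m_\xi$ within $j(\AAA\rest\xi)$ to meet the antichain. The resulting filter is $N'$-generic and contains $j``H$. So $j$ lifts to $V_0[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $V_0$ be as in Lemma \ref{lem:prepare}. Then $\kappa$ is an inaccessible limit of inaccessibles in $V_0$. Form $V^+$ from $V_0$ as in Theorem \ref{tm:transfer}. By Lemmas \ref{lem:prepare} and \ref{lem:preserve}, $\kappa$ is weakly compact, respectively measurable, in $V^+$.

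Let $C$ be $V_0$-generic for $\AAA$, so $V_0[C]\sats\GCH$.

\begin{clm}
There is a forcing extension $V_1$ of $V_0[C]$ which has the same subsets of $\kappa$ as $V_0[C]$, and has a scale satisfying \textup{(\ref{eqn:coded})}.
\end{clm}
\begin{proof}
Work in $V_0[C]$. Any sequence $\langle f_i\rangle_{i<\kappa}$ from $\prod_{\gamma\in I}\gamma$ is $<^*$-bounded by the function
\[ \gamma\mapsto\sup\{f_i(\gamma)+1\mid i<\sup(I\cap\gamma)\},\]
which belongs to the product. Since $2^\kappa=\kappa^+$, there is therefore a scale $\vec{g}$. Choose $X\sub\kappa^+$ with $V_\kappa,\vec{g}\in L[X]$. Force with the Easton product of the posets $\Add(\lambda_\eta,\lambda_\eta^{++})$ for $\eta\in\kappa^+\setminus X$. By Easton's theorem, this preserves cardinals and makes $X$ the coded set. It adds no $\kappa^+$-sequences, so $\vec{g}$ remains a scale.
\end{proof}

Let $G$ be $V_1$-generic for $\PP$, and set $V^*=V_1[G]$. By Theorem \ref{tm:failure}, $V^*\sats(*)_\kappa$.

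\begin{clm}
$(V_{\kappa+1},\in)^{V^*}\equiv(V_{\kappa+1},\in)^{V^+}$.
\end{clm}
\begin{proof}
Since $|\PP|=\kappa$, the models $V_1$ and $V_0[C]$ have the same nice $\PP$-names for subsets of $\kappa$. So $V^*$ and $V_0[C][G]$ have the same $V_{\kappa+1}$. The pair $(G,C)$ is $V_0$-generic for $\PP\times\AAA$, so part \ref{item:equiv} of Theorem \ref{tm:transfer} applies.
\end{proof}

Weak compactness of $\kappa$ is expressed by a sentence over $(V_{\kappa+1},\in)$, so part \ref{item:wc} follows. The same is true of being Ramsey, ineffable, or $\Pi^1_n$-indescribable for a given $n$, and measurable cardinals have all of these properties. This gives part \ref{item:meas}.
\end{proof}

\end{document}
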